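\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\mathsf e}
\DeclareMathOperator{\Cob}{Cob}

\title{Invariance of $y$-ified Khovanov homology by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sano constructed a $y$-ification of the Khovanov complex together with an
operator $\e$, and proved that the resulting $\e$-equivariant homotopy types are
invariants of braids, links and knots. We give a short proof of this theorem, for
all tangles and over $\ZZ[h,t]$. Every Reidemeister move amounts to inserting and
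erasing diagrams of trivial tangles. Truncating the complex of such a diagram at
degree zero gives equivalences that commute exactly with every dot-sliding
homotopy. Thus no Reidemeister map has to be computed, lifted, or corrected under
gluing.
\end{abstract}

\section{Introduction}

Each crossing $c$ of a diagram gives an endomorphism $\chi_c$ of the Khovanov
complex \cite{Kho00}, called a \emph{dot-sliding homotopy} \cite{HN13,BS15}.
Batson and Seed used these maps to deform the differential \cite{BS15}. For
HOMFLY--PT homology, the analogous deformation is the \emph{$y$-ification} of
Gorsky and Hogancamp \cite{GH22}, on which Gorsky, Hogancamp and Mellit found an
action of $\mathfrak{sl}_2$ \cite{GHM24}. Sano \cite{San26a} constructed the
$y$-ification and the operator $\e$ for Khovanov homology, and showed that $\e$
separates the Conway knot from the Kinoshita--Terasaka knot. The operator has
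since been used to obstruct sliceness \cite{San26b,Grl26}. These applications rest
on the invariance theorem of \cite{San26a}, of which we give a simpler proof.

\subsection*{The invariance theorem}

Let $T$ be an oriented tangle diagram with $l$ numbered components and a base
point on each closed component. Let $([T],d)$ be Bar-Natan's complex \cite{BN05},
in its $U(2)$-equivariant form over $\ZZ[h,t]$ \cite{Kho06}. Travelling along the
$k$-th component, we record a signed homotopy $\zeta_{k,j}=\pm\chi_c$ at the
$j$-th crossing met. Let $x_k,x'_k$ be the dot operators at the start and at the
end of the trip, and put
\[
  \xi_k=\sum_j\zeta_{k,j},\qquad
  u=\sum_k\sum_{j<j'}\zeta_{k,j}\,\zeta_{k,j'}.
\]
The $y$-ified complex is $y[T]=[T]\otimes\ZZ[y_1,\dots,y_l]$, with
\[
  D=d+\sum_k\xi_ky_k,\qquad
  \e=u+\sum_k(x_k+x'_k)\frac{\partial}{\partial y_k}.
\]
Full definitions are given in Sections~\ref{sec:alg} and~\ref{sec:kh}.

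\begin{mainthm}\label{thm:tangle}
If $T,T'$ are diagrams of the same oriented tangle, with matching numberings and
arbitrary base points, then $y[T]$ and $y[T']$ are $\e$-equivariantly homotopy
equivalent. In particular, for a braid diagram $\beta$ with closure $\bar\beta$,
the $\e$-equivariant homotopy type of $y[\beta]$ depends only on the braid, and
that of $y[\bar\beta]$ only on the link.
\end{mainthm}

\begin{mainthm}\label{thm:knot}
For a knot diagram $K$, the operator $\e$ restricts to the chain map $u$ on $[K]$,
and the $\e$-equivariant homotopy type of $[K]$ depends only on the knot.
\end{mainthm}

These statements contain \cite[Theorems 1--3]{San26a}, in the equivariant
generality of Section~3 of that paper. Applying the TQFT of $R[X]/(X^2-hX-t)$, for
any commutative ring $R$ and $h,t\in R$, gives the corresponding invariance on
homology. We do not revisit the comparison with HOMFLY--PT homology or the machine
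computations \cite[Theorems 4, 5]{San26a}.

\subsection*{Outline of the proof}

A single kind of move suffices: a diagram $S$ of a trivial tangle is replaced by
the crossingless diagram $S_0$. The complex $[S]$ is homotopy equivalent to
$[S_0]$, which lies in degree $0$. Hence its truncation at degree $0$ comes with
two homotopy equivalences
\begin{equation}\label{eq:roof}
  [S]\ \longleftarrow\
  \bigl(\cdots\to[S]^{-2}\to[S]^{-1}\to\ker d^0\bigr)
  \ \longrightarrow\ [S_0].
\end{equation}
Each $\chi_c$ lowers the degree. It therefore preserves the middle complex, and
the right-hand map sends its image to zero. On the other hand, setting $\chi_c=0$
for the crossings of $S$ is exactly what the move does to the formulas for $\xi_k$
and $u$. So inside any larger diagram, both maps commute strictly with $D$ and
$\e$. A finite geometric series then gives their equivariant homotopy inverses.

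\subsection*{Comparison with earlier proofs}

We know of two earlier proofs. (i)~The proof in \cite{San26a} follows $\xi_k$ and
$u$ through Bar-Natan's explicit maps, one move at a time. For the third move, one
of the maps commutes with them only up to homotopy. This calls for a theory of
homotopy coherent morphisms, a computation in seven steps, and a further argument
to carry such morphisms through the braid closure. (ii)~The proof in
\cite[Theorems 4.81, 4.84]{San26b} avoids that computation, and also covers higher
operators which we do not discuss. It encodes $D$ and $\e$ in a curved module over
a Koszul dual algebra. It lifts Bar-Natan's maps to such modules using the strong
$Kh$-simplicity of the local diagrams (Definition~4.69 there; compare
\cite[Proposition 2.20]{GH22}). It then inserts the lifts into larger diagrams by
a theorem on horizontal composition (Theorem~4.65 there).

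The present proof needs neither the lifting step nor the gluing theorem. Gluing is
an issue because $u$ pairs crossings inside the disk of a move with crossings
outside it, so local homotopies acquire correction terms. The maps
\eqref{eq:roof} commute with each $\chi_c$ separately, and there is nothing to
correct. From \cite{BN05} we use only the locality and the invariance of the
ordinary complex.

Several ingredients are borrowed. The definitions and the identities of
Sections~\ref{sec:dots} and~\ref{sec:base} are adapted from \cite{San26a}, which
follows \cite{GHM24}; we include their proofs. Zigzags of weak equivalences, and
their relation to $y$-ifications, appear in \cite{GHM24}.
Proposition~\ref{prop:invert} is a version of the usual perturbation argument
(compare \cite[Lemma 2.19]{GH22}). Multiplying by an inverse braid to reach a
trivial one is familiar from \cite[Section 8]{BN05} and \cite[Lemma 4.15]{HRW21}.
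Finally, \eqref{eq:roof} is the classical proof that a dg-module over a
non-positively graded dga is formal if its cohomology lies in one degree. Our
contribution is to notice that the last two ideas together give strict maps, and
that this is enough for the theorem.

\subsection*{Organization}

Section~\ref{sec:alg} fixes the algebraic definitions and constructs equivariant
inverses. Section~\ref{sec:kh} defines the operators on $[T]$, carries out the
truncation, and proves Theorems~\ref{thm:tangle} and~\ref{thm:knot}.

\section{$\A$-modules and weak equivalences}\label{sec:alg}

We consider complexes in an additive category with a quantum grading. Bidegrees
are written (homological, quantum), and \emph{degree} means homological degree.
Brackets are super-commutators, $[a,b]=ab-(-1)^{|a||b|}ba$. Corresponding
operators on different complexes are denoted by the same letter.

\subsection{$y$-ifications and equivariant maps}

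\begin{defn}
Let $l\ge0$. An \emph{$\A_l$-module} is a bounded complex $(C,d)$ with pairwise
super-commuting endomorphisms $x_k,x'_k,\xi_k$ $(1\le k\le l)$ and $u$, of
bidegrees $(0,2)$, $(0,2)$, $(-1,2)$ and $(-2,4)$, such that $x_k,x'_k$ are chain
maps and
\[
  \xi_k^2=0,\qquad [d,\xi_k]=x_k-x'_k,\qquad [d,u]=\sum_k(x_k+x'_k)\xi_k.
\]
Its \emph{$y$-ification} is $y(C)=C\otimes\ZZ[y_1,\dots,y_l]$, where $y_k$ has
bidegree $(2,-2)$, with the operators
\[
  D=d+\sum_k\xi_ky_k,\qquad \e=u+\sum_k(x_k+x'_k)\partial_k
  \qquad(\partial_k=\partial/\partial y_k).
\]
\end{defn}

The relations give
\begin{equation}\label{eq:basic}
  D^2=\sum_k(x_k-x'_k)y_k,\qquad [D,\partial_k]=-\xi_k,\qquad [D,\e]=0.
\end{equation}
An $\A_0$-module is just a complex with a chain map $u$, and in that case
$(y(C),D,\e)=(C,d,u)$.

\begin{defn}[{\cite[Section 2.2]{San26a}}]\label{def:equiv}
An \emph{$\e$-equivariant map} $y(C)\to y(C')$ is a pair $(F,\tilde F)$ of maps of
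bidegrees $(0,0)$ and $(-3,4)$ with
\[
  [D,F]=0,\qquad [D,\tilde F]+[\e,F]=0.
\]
Composition is $(G,\tilde G)(F,\tilde F)=(GF,\tilde GF+G\tilde F)$, and the
identity is $(1,0)$. Two such maps are \emph{homotopic} if their difference has
the form\footnote{The term $[\e,H]$ is printed with a plus sign in \cite{San26a}.
The minus sign is the one for which this pair satisfies
$[D,\tilde F]+[\e,F]=0$.}
\[
  \bigl([D,H],\ [D,\tilde H]-[\e,H]\bigr)
\]
with $H,\tilde H$ of bidegrees $(-1,0)$ and $(-4,4)$. The maps $F$ and $H$ are
required to commute with the $y_k$. An \emph{$\e$-equivariant homotopy
equivalence} is an $\e$-equivariant map that is invertible up to homotopy.
\end{defn}

Composing with $(G,\tilde G)$ on the left or on the right turns a homotopy
$(H,\tilde H)$ into the homotopy $(GH,G\tilde H-\tilde GH)$ or
$(HG,\tilde HG+H\tilde G)$. Hence these equivalences are closed under composition.

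\subsection{Inverting a weak equivalence}

A map is \emph{$x$-linear} if it commutes with all $x_k$ and $x'_k$.

\begin{defn}\label{def:weak}
A \emph{weak equivalence} of $\A_l$-modules is a chain map $\phi\colon C\to C'$ of
bidegree $(0,0)$ that commutes with all $x_k,x'_k,\xi_k,u$, and for which there
are an $x$-linear chain map $\psi$ and $x$-linear homotopies $\eta,\eta'$ with
\[
  1-\psi\phi=[d,\eta],\qquad 1-\phi\psi=[d,\eta'].
\]
\end{defn}

No compatibility with $\xi_k$ or $u$ is asked of $\psi,\eta,\eta'$.

\begin{prop}\label{prop:invert}
If $\phi\colon C\to C'$ is a weak equivalence, then
$(\phi,0)\colon y(C)\to y(C')$ is an $\e$-equivariant homotopy equivalence.
\end{prop}

\begin{proof}
The map $\phi$ commutes with $D$ and $\e$. On the cone $y(C')\oplus y(C)[1]$, let
$\e$ act diagonally and put
\[
  \mathbf D=\begin{pmatrix}D&\phi\\0&-D\end{pmatrix},\qquad
  s=\begin{pmatrix}\eta'&0\\ \psi&-\eta\end{pmatrix},\qquad
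  U=[\mathbf D,s].
\]
Then $[\mathbf D,\e]=0$. Also $[\mathbf D,U]=[\mathbf D^2,s]=0$, by
\eqref{eq:basic} and the $x$-linearity of $s$.

The map $U$ is a polynomial in the $y_k$ with constant term
$\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. So every monomial in
$(1-U)^{2m}$ has at least $m$ factors $y_k$, and its coefficient lowers the degree
by at least $2m$. As $C$ and $C'$ are bounded, $1-U$ is nilpotent and $U$ is
invertible. Put
\[
  \sigma=sU^{-1}=\begin{pmatrix}H'&*\\G&-H\end{pmatrix},\qquad
  \tilde\sigma=\sigma\,[\e,\sigma]
   =\begin{pmatrix}\tilde H'&*\\ \tilde G&\tilde H\end{pmatrix}.
\]
We have $[\mathbf D,\sigma]=1$. Hence $[\mathbf D,[\e,\sigma]]=[\e,1]=0$, and so
$[\mathbf D,\tilde\sigma]=[\e,\sigma]$. The lower left and diagonal entries of
$[\mathbf D,\sigma]=1$ and $[\mathbf D,\tilde\sigma]=[\e,\sigma]$ read
\begin{align*}
  [D,G]&=0, & [D,\tilde G]+[\e,G]&=0,\\
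  1-\phi G&=[D,H'], & -\phi\tilde G&=[D,\tilde H']-[\e,H'],\\
  1-G\phi&=[D,H], & -\tilde G\phi&=[D,\tilde H]-[\e,H].
\end{align*}
Thus $(G,\tilde G)$ is a homotopy inverse of $(\phi,0)$.
\end{proof}

All maps produced in this proof are polynomials in the $y_k$ with $x$-linear
coefficients.

\section{Invariance of the $y$-ified Khovanov complex}\label{sec:kh}

\subsection{Preliminaries}

Diagrams lie in a disk and have a fixed set $B$ of endpoints. Let $\Cob(B)$ be the
category of crossingless diagrams and dotted cobordisms, subject to three
relations. A sphere is $0$, a sphere with one dot is $1$, and a neck may be cut at
the cost of the factor $X_1+X_2-h$. Here $X_1,X_2$ are dots on the two sides of
the neck, and $h$ is the sphere with two dots. The closed surfaces form the ring
$\ZZ[h,t]$, and a dot has quantum degree $2$.

We adjoin to $\Cob(B)$ direct sums, and then images of idempotents of quantum
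degree $0$ (the Karoubi envelope). This last step adds no maps between the old
objects, so it does not affect the statements to be proved.

We use two facts about the complex $[T]$ of an oriented diagram
\cite[Theorems 1--3]{BN05}. They hold over $\Cob(B)$ because the relations above
imply Bar-Natan's relations $S$, $T$ and $4Tu$; see also \cite{Kho06}.

\begin{description}
\item[Locality.] $[T]$ is the planar tensor product, with the Koszul sign rule, of
one two-term complex for each crossing, whose differential is a saddle. A
crossingless diagram lies in degree $0$. In particular, suppose that $T'$ is
obtained from $T$ by replacing the part $S$ inside a disk by $S'$. Then every map
$[S]\to[S']$ extends by the identity to a map $[T]\to[T']$. Extension respects
sums, composition and $[d,-]$, and extended maps super-commute with maps supported
outside the disk.
\item[Invariance.] Diagrams of the same oriented tangle have homotopy equivalent
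complexes, by maps of bidegree $(0,0)$.
\end{description}

A planar isotopy or a reordering of the tensor factors changes $[T]$ by an
isomorphism that respects all the operators below. We suppress these isomorphisms.

\subsection{Dot-sliding homotopies and the $\A$-action}\label{sec:dots}

For a point $p$ of $T$ other than a crossing, let $X_p$ be the chain map that
places a dot at $p$. For a crossing $c$, let $\chi_c$ be the reversed saddle on
the tensor factor of $c$. It has bidegree $(-1,2)$. The maps $\chi_c$ square to
zero, anticommute, and commute with dots. Thus the exterior algebra $\Lambda_T$
over $\ZZ$ on the symbols $\chi_c$ acts on $[T]$. If $p,q$ are opposite ends of
the crossing $c$, then
\begin{equation}\label{eq:chi}
  [d,\chi_c]=X_p+X_q-h,\qquad X_p\chi_c=X_q\chi_c.
\end{equation}
Indeed, the two saddles compose, in either order, to a neck between the sheets of
$p$ and $q$. The second equation holds because a saddle is connected.

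Shade the regions of $T$ in checkerboard fashion, so that the region at a fixed
boundary point of the disk, not in $B$, is shaded. Put
\[
  (\varepsilon_p,\,x_p)=
  \begin{cases}
    (+1,\ X_p)&\text{if the region to the left of $p$ is shaded},\\
    (-1,\ h-X_p)&\text{otherwise}.
  \end{cases}
\]
The sign $\varepsilon$ changes whenever a strand passes a crossing, and it differs
on the two incoming edges of each crossing.

Let $\gamma$ be a path that follows the orientation of $T$. If its $j$-th passage
through a crossing enters $c_j$ from $p_j$, put
$\zeta_j=\varepsilon_{p_j}\chi_{c_j}$. Define elements of $\Lambda_T$ by
\[
  \xi_\gamma=\sum_j\zeta_j,\qquad u_\gamma=\sum_{j<j'}\zeta_j\zeta_{j'}.
\]
For a path $\alpha$ followed by a path $\alpha'$, we have
\begin{equation}\label{eq:concat}
  \xi_{\alpha\alpha'}=\xi_\alpha+\xi_{\alpha'},\qquad
  u_{\alpha\alpha'}=u_\alpha+u_{\alpha'}+\xi_\alpha\xi_{\alpha'}.
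\end{equation}

\begin{lem}\label{lem:path}
If $\gamma$ runs from $p$ to $q$, then $[d,\xi_\gamma]=x_p-x_q$ and
$[d,u_\gamma]=(x_p+x_q-h)\xi_\gamma$.
\end{lem}

\begin{proof}
With no passage, all terms vanish. With one passage, $u_\gamma=0$ and
\[
  x_p-x_q=\varepsilon_p(X_p+X_q-h),\qquad x_p+x_q-h=\varepsilon_p(X_p-X_q),
\]
so the claims are \eqref{eq:chi}. Otherwise, cut $\gamma$ at a point $r$ into
paths $\alpha,\alpha'$ with fewer passages, and use induction and
\eqref{eq:concat}. The first formula telescopes, and
\begin{align*}
  [d,u_\gamma]
  &=(x_p+x_r-h)\xi_\alpha+(x_r+x_q-h)\xi_{\alpha'}
    +(x_p-x_r)\xi_{\alpha'}-(x_r-x_q)\xi_\alpha\\
  &=(x_p+x_q-h)\xi_\gamma.\qedhere
\end{align*}
\end{proof}

Let $\gamma_k$ traverse the $k$-th component once, starting at its incoming
endpoint or at its base point. Let $x_k$ and $x'_k$ be the operators $x_p$ at the
start and at the end of $\gamma_k$, and put
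\[
  \xi_k=\xi_{\gamma_k},\qquad u=\sum_ku_{\gamma_k}.
\]
Every crossing is entered twice, with opposite signs, so
\begin{equation}\label{eq:sum}
  \sum_k\xi_k=0.
\end{equation}
By Lemma~\ref{lem:path} and \eqref{eq:sum}, these operators make $[T]$ an
$\A_l$-module. We write $y[T]=y([T])$.

\begin{rem}
For a braid or its closure, shade the leftmost region. The signs $\varepsilon$ are
then the standard coloring of \cite{San26a}. For a braid with permutation $w$, our
$x_k,x'_k,\xi_k,u$ are Sano's $x_k,x'_{w(k)},\xi_k,u$. For a closed braid with base
points at the bottom of the braid, \eqref{eq:concat} shows that our
$x_k=x'_k$, $\xi_k$ and $u$ are his $\bar x_k$, $\bar\xi_k$ and $\bar u$. So $D$
and $\e$ agree with his in both cases.
\end{rem}

\subsection{Change of base points}\label{sec:base}

\begin{prop}\label{prop:base}
Moving a base point changes $y[T]$ by an $\e$-equivariant isomorphism.
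\end{prop}

\begin{proof}
Write $\gamma_k=\alpha\alpha'$, where $\alpha$ runs from the old base point $p$ to
the new one $q$. The new loop is $\alpha'\alpha$, so $D$ is unchanged. Let $u',\e'$
be the new operators. By \eqref{eq:concat} and $\xi_\alpha^2=0$,
\begin{equation}\label{eq:base}
  u-u'=2\xi_\alpha\xi_{\alpha'}=2\xi_\alpha\xi_k.
\end{equation}
Since $[D,\xi_\alpha]=x_p-x_q$ and $[D,\partial_k]=-\xi_k$, we get
\[
  \e-\e'=2\xi_\alpha\xi_k+2(x_p-x_q)\partial_k=[D,\,2\xi_\alpha\partial_k].
\]
Thus $(1,2\xi_\alpha\partial_k)$ is an $\e$-equivariant map, with inverse
$(1,-2\xi_\alpha\partial_k)$.
\end{proof}

\subsection{Erasing a trivial tangle}

\begin{defn}
Let $S$ be the part of $T$ inside a smaller disk that contains no base point.
Suppose that the tangle represented by $S$ also has a crossingless diagram $S_0$
consisting of arcs. Let $T_0$ be the result of replacing $S$ by $S_0$. We say that
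$T_0$ is obtained from $T$ by an \emph{erasure}.
\end{defn}

\begin{lem}\label{lem:moves}
Two diagrams of the same oriented tangle are related by planar isotopies, moves of
base points, erasures and their inverses.
\end{lem}

\begin{proof}
It suffices to treat one Reidemeister move, and we may first move the base points
out of its disk. The first and second moves are erasures or their inverses. If
orientations are ignored, the third move replaces a three-strand braid word $b$ by
another word $b'$ for the same braid. Put the word $b\,b^{-1}b'$ in the disk
instead, and orient its strands from their endpoints. Both $b^{-1}b'$ and
$b\,b^{-1}$ represent the trivial braid. Erasing the former leaves $b$, and erasing
the latter leaves $b'$.
\end{proof}

\begin{prop}\label{prop:trunc}
If $T_0$ is obtained from $T$ by an erasure, then there are an $\A_l$-module $M$
and weak equivalences
\[
  [T]\longleftarrow M\longrightarrow[T_0].
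\]
\end{prop}

\begin{proof}
\textbf{Step 1.} Truncate $[S]$.

By Bar-Natan's invariance theorem there are homotopy inverse chain maps
$g\colon[S]\to[S_0]$ and $f\colon[S_0]\to[S]$, say with $1-fg=[d,\eta]$. Since
$[S_0]$ lies in degree $0$, the map $g$ vanishes in all other degrees. Let $\eta_+$
equal $\eta$ on $[S]^i$ for $i>0$, and $0$ for $i\le0$. Then
\[
  \pi:=1-[d,\eta_+]=
  \begin{cases}
    1&\text{on $[S]^i$ for $i<0$},\\
    1-\eta d&\text{on $[S]^0$},\\
    0&\text{on $[S]^i$ for $i>0$}
  \end{cases}
\]
is a chain map homotopic to the identity. On $[S]^0$ we have $d\pi=\pi d=0$, so
$\pi^2=(1-\eta d)\pi=\pi$. Thus $\pi$ is idempotent.

If $c$ is a crossing of $S$, then $\chi_c\pi$ takes values in negative degrees,
where $\pi=1$ and $g=0$. Hence
\begin{equation}\label{eq:key}
  \pi\chi_c\pi=\chi_c\pi,\qquad g\chi_c\pi=0.
\end{equation}

\medskip\noindent
\textbf{Step 2.} Extend to $[T]$.

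Extend all these maps and homotopies by the identity outside the disk. The
endpoints and base points lie outside the disk, so the extensions are $x$-linear.
Let $M$ be the image of $\pi$ on $[T]$. The inclusion $M\to[T]$ is a homotopy
equivalence with inverse $\pi$, and hence $g|_M\colon M\to[T_0]$ is one too. In
both cases the inverse and the homotopies are $x$-linear.

For $c$ outside the disk, $\chi_c$ commutes with $\pi$ and $g$. For $c$ inside, we
have \eqref{eq:key}. So $M$ is preserved by every $\chi_c$, as well as by
$x_k,x'_k$. It is therefore an $\A_l$-module by restriction, and the inclusion is
a weak equivalence.

Let $\rho\colon\Lambda_T\to\Lambda_{T_0}$ be the algebra map that sends $\chi_c$
to $0$ for $c$ inside the disk, and to $\chi_c$ for $c$ outside. Then
\begin{equation}\label{eq:rho}
  g|_M\circ a=\rho(a)\circ g|_M\qquad(a\in\Lambda_T),
\end{equation}
since we have just seen this for the generators. Now $S$ and $S_0$ join their
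endpoints in the same way, and the shadings of $T$ and $T_0$ agree outside the
disk. Hence the sequence $\zeta_1,\zeta_2,\dots$ of a component of $T_0$ is that
of the same component of $T$, with the passages inside the disk deleted. This
means that $\rho(\xi_k)=\xi_k$ and $\rho(u)=u$. By \eqref{eq:rho}, $g|_M$ is a
weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangle}]
By Lemma~\ref{lem:moves}, it suffices to treat a move of a base point and an
erasure. The first is Proposition~\ref{prop:base}. For the second, apply
Proposition~\ref{prop:invert} to the two maps of Proposition~\ref{prop:trunc}.
\end{proof}

\subsection{The case of knots}

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
For a knot diagram $K$, equation \eqref{eq:sum} says that $\xi_1=0$. So $D=d$, and
$\e$ restricts on the subcomplex $[K]\subset y[K]$ to the chain map $u$. By
\eqref{eq:base}, $u$ does not depend on the base point. For an erasure, $\xi_1$
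vanishes on all three modules of Proposition~\ref{prop:trunc}. Keeping only $d$
and $u$, we obtain two weak equivalences of $\A_0$-modules.
Proposition~\ref{prop:invert} with $l=0$ and Lemma~\ref{lem:moves} complete the
proof.
\end{proof}

\begin{rem}
Strictness gives slightly more. For a knot, each pair of crossings contributes
four terms $\pm\chi_c\chi_{c'}$ to $u$, so $u=2v$ for a unique $v\in\Lambda_K$
(see also \cite[Section 3.1]{Grl26}). The algebras $\Lambda_K$ and the morphism
groups of $\Cob(\varnothing)$ are torsion-free. Hence $v$ is a chain map, is
independent of the base point, and satisfies $\rho(v)=v$. By \eqref{eq:rho}, the
proof above applies to $v$. Thus Theorem~\ref{thm:knot} also holds for $\e/2$,
which gives an invariant operator even in characteristic $2$, where $\e$ vanishes.
\end{rem}

\end{document}
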